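# The eighth moment of the Riemann zeta function: weaker hypotheses and lower-order terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Shen and Wong proved the conjectured asymptotic formula for the eighth moment of ζ, assuming the Riemann hypothesis (RH) and a quaternary additive divisor conjecture. We replace RH by a zero-density hypothesis, and the divisor conjecture by an averaged consequence of it. Our formula has an explicit error term and holds in short intervals. If the divisor estimate loses only a power of log X, it gives the first eight coefficients of the conjectured moment polynomial. With no hypothesis on the zeros, the divisor conjecture gives the sharp lower bound, and a loss o(log¹⁶X) gives the asymptotic formula. We also prove Harper's sharp moment bounds under the density hypothesis.

## 1. Introduction

### Known results

Write $\tau=\tau_4$, $L=\log T$ and $I_4(T)=\int_0^T|\zeta(\frac12+it)|^8dt$. Conrey and Gonek [3] and Keating and Snaith [10] conjectured that
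$$I_4(T)\sim \mathfrak c\,TL^{16},\qquad \mathfrak c=\frac{24024\,a_4}{16!},\quad a_4=\prod_p\Big(1-\frac1p\Big)^{16}\sum_{j\ge0}\frac{\tau(p^j)^2}{p^j}.\tag{1}$$
Conrey, Farmer, Keating, Rubinstein and Snaith [2] refined the main term to $\int_0^T\mathcal P(\log\frac t{2\pi})dt$. The polynomial $\mathcal P$, recalled in §3, has degree 16 and leading coefficient $\mathfrak c$. Unconditionally, even $I_4(T)\ll T^{1+\varepsilon}$ is open.

Let $G(z,q)$ be multiplicative in $q$, with
$$G(z,p^n)=\frac p{p-1}(1-p^{-z})^4\sum_{h\ge0}\frac{\tau(p^{h+n})-p^{z-1}\tau(p^{h+n-1})}{p^{hz}}\qquad(n\ge1).\tag{2}$$
With $c_q(r)$ the Ramanujan sum, put
$$m_r(x,y)=\operatorname*{Res}_{z_1=1}\operatorname*{Res}_{z_2=1}\ \zeta(z_1)^4\zeta(z_2)^4x^{z_1-1}y^{z_2-1}\sum_{q\ge1}\frac{c_q(r)G(z_1,q)G(z_2,q)}{q^{z_1+z_2}}.\tag{3}$$
This is a symmetric polynomial in $\log x$ and $\log y$, with coefficients $O_\varepsilon(|r|^\varepsilon)$.

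**Conjecture AD** ([11, Conjecture 1]). There is $C>0$ such that the following holds for every $\varepsilon>0$. Let $P>1$ and $Y\asymp X$. Let $f$ be smooth and supported in $[X,2X]\times[Y,2Y]$, with $x^iy^jf^{(i,j)}\ll_{i,j}P^{i+j}$. Then, for $1\le|r|\le X^{1-\varepsilon}$,
$$\sum_{m-n=r}\tau(m)\tau(n)f(m,n)=\int m_r(x,x-r)f(x,x-r)\,dx+O(P^CX^{1/2+\varepsilon}).$$

The best previous result is the theorem of Ng, Shen and Wong [11] that **RH and AD imply (1)**. It has no error term and no lower-order terms. They also suggest that the lower bound in (1) should follow from AD alone. Earlier, Ivić [9] had deduced $I_4(T)\ll T^{1+\varepsilon}$ from an averaged divisor conjecture.

### Hypotheses

For smooth $V$ supported in $[1,2]^2$, let
$$E(X,Y;V)=\sum_{r\ge1}\bigg(\sum_{n\ge1}\tau(n)\tau(n+r)V\Big(\frac{n+r/2}X,\frac rY\Big)-\int m_r(u,u)V\Big(\frac uX,\frac rY\Big)du\bigg).$$
Let $Q\ge1$ be a nondecreasing function.

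**Hypothesis D(Q).** There are $J\in\mathbb N$ and $0<\delta\le\frac12$ such that, for $X\ge2$ and $\frac12\le Y\le X^{3/5}$,
$$E(X,Y;V)\ll\|V\|_{C^J}\,XQ(X)\,(h^\delta+h^2),\qquad h=Y/\sqrt X .$$

An average error of $X^{1/2}Q(X)$ per shift is enough for D(Q). In particular, **AD implies D(Q) for some $Q(X)=X^{o(1)}$** (§6). For bounded shifts, that case of D(Q) asks only for an arbitrarily small power saving.

Let $N(\sigma,T)$ count the zeros $\beta+i\gamma$ with $\beta>\sigma$ and $0<\gamma\le T$.

**Hypothesis Z(A).** There is $C_0$ such that, for every $B$,
$$N(\tfrac12+\lambda,T)\ll_BT^{1-A\lambda}L^{-B}\qquad(C_0/L\le\lambda\le\tfrac12).$$

**Hypothesis Z′.** The Lindelöf hypothesis holds, and for some $\kappa<1$ only $O(T^\kappa)$ zeros up to height $T$ lie off the critical line.

RH implies both hypotheses, but both allow many exceptions to RH. For example, suppose that all zeros have $\beta\le\Theta$ and that $O(T^\kappa)$ of them up to height $T$ are off the line. Then Z(A) holds for some $A>4$ as soon as $\kappa+4\Theta<3$.

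### New results

**Theorem 1.** *Assume D(Q), and assume either Z(A) for some $A>4$, or Z′. Fix $B$. For $TL^{-B}\le H\le T$,*
$$\int_T^{T+H}|\zeta(\tfrac12+it)|^8dt=\int_T^{T+H}\mathcal P\Big(\log\frac t{2\pi}\Big)dt+O(HL^8\Delta^8),\qquad\Delta=\log\frac{Q(T^3)\,TL}{H}.$$
*Under RH this holds for $T^{0.995}\le H\le T$.*

Dyadic summation gives the same formula on $[0,T]$, with $H=T$ in the error term. Three consequences follow.

* Under AD, formula (1) holds with RH replaced by Z(A) for any one $A>4$, or by Z′. Indeed, $\Delta=o(L)$ in this case.
* Under exactly the hypotheses of [11], $\int_T^{T+H}|\zeta(\frac12+it)|^8dt\sim\mathfrak cHL^{16}$ whenever $H\le T$ and $H=T^{1-o(1)}$.
* If $Q$ is any fixed power of $\log X$ in Theorem 1, then
$$I_4(T)=\int_0^T\mathcal P\Big(\log\frac t{2\pi}\Big)dt+O\big(T(\log T\log\log T)^8\big).$$
This confirms the coefficients of $L^{16},\dots,L^9$.

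The next theorem assumes nothing about zeros.

**Theorem 2.**

*(a) D(Q) implies $I_4(T)\ge\mathfrak cTL^{16}-O\big(TL^{15}\log(Q(T^3)L)\big)$. In particular, AD alone implies $I_4(T)\ge(\mathfrak c-o(1))TL^{16}$.*

*(b) If D(Q) holds with $Q(X)=o(\log^{16}X)$, then (1) holds.*

*(c) Unconditionally, D(Q) is false unless $Q(X)\gg\log^8X$. In particular, the exponent $\frac12$ in AD cannot be lowered.*

Heuristically, the error for one shift should be at most about $(\sum_{n\asymp X}\tau(n)^2\tau(n+r)^2)^{1/2}\approx X^{1/2}\log^{15}X$, which is within the range of (b). However, a logarithmic $Q$ is not known to follow from AD. We do not prove the upper bound in (1) from AD alone.

The zeros enter only through the following theorem.

**Theorem 3.** *Let $k\ge2$. Assume either Z(A) for some $A>k$, or Z′. Fix $B$. For every interval $\mathcal I\subset[T/2,3T]$ with $|\mathcal I|\ge TL^{-B}$, and every real $|y|\le L$,*
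$$\int_{\mathcal I}|\zeta(\tfrac12+it)\zeta(\tfrac12+it+iy)|^kdt\ll|\mathcal I|\,\big(L\,|\zeta(1+\tfrac1L+iy)|\big)^{k^2/2}.$$
*Under RH, $|\mathcal I|\ge T^{1/2}$ suffices.*

Under RH and for $|\mathcal I|\asymp T$, this is due to Harper [7] when $y=0$, refining Soundararajan [15]. For shifts, see Chandee [1], Ng–Shen–Wong [12] and Curran [5]. Inoue [8] carried out Soundararajan's method, which does not give sharp bounds, under a density assumption.

**Method.** We apply Plancherel's formula to the fourth power of Hardy's function. Hypothesis D(Q) evaluates all frequencies beyond $O(\Delta)$. The remaining frequencies contribute a nonnegative amount, which gives the lower bound. For Theorem 1 we isolate them by a cutoff with eight vanishing moments. This cancels the singularity $|y|^{-8}$ in Theorem 3 and produces the lower-order terms. The use of shifted moments and positivity to handle a transition range goes back to Soundararajan and Young [16]; see also [11].

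Throughout, $T$ is large, and implied constants may depend on the fixed parameters. "Negligible" means $O_K(T^{-K})$ for every $K$.

## 2. Proof of Theorem 3

We use Harper's decomposition of the primes [7], truncated exponentials as in [13], and a variant of Selberg's treatment of zeros off the line [14].

Under Z′ or RH, put $A=k+1$. Fix $0<\eta<\frac1{10}$ so small that
$$k(1+2\eta)(1+\eta)<(A-\eta)(1-\eta).\tag{4}$$
Then $(1+\eta)^2/A<\frac12$. Under Z′, require also that $\eta<1-\kappa$.

Call $t\in[T/2,3T]$ **$\lambda$-clear** if every zero with $\beta>\frac12+\lambda$ satisfies $|\gamma-t|>L^3T^{\eta(\beta-1/2)}$. This property persists when $\lambda$ increases. Under Z(A), slicing $\beta$ into intervals of length $1/L$ shows that, for $\lambda\ge C_0/L$ and every $B'$,
$$\operatorname{meas}\{t\text{ not $\lambda$-clear}\}\ll L^3\sum_{\substack{\beta>1/2+\lambda\\0<\gamma\le4T}}T^{\eta(\beta-1/2)}\ll|\mathcal I|\,T^{-(A-\eta)\lambda}L^{-B'}.\tag{5}$$
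Moreover, Z(A) makes every $t$ $(1/A)$-clear.

**Lemma 4.** *Let $2/(\eta^2L)\le\lambda\le(1+\eta)/A$, and let $t$ be $\lambda$-clear. For $|t'-t|\le L$,*
$$\log|\zeta(\tfrac12+it')|\le\Re\sum_{n\ge2}\frac{\Lambda(n)\,\omega(\lambda\log n)}{n^{1/2+it'}\log n}+(\tfrac12+\eta)\lambda L+O(1),$$
*where $\omega(u)=\max(1-\eta u,0)\,e^{-(1+\eta)u}\operatorname{sech}((1+\eta)u)\in[0,1]$.*

*Proof.* Put $\lambda'=(1+\eta)\lambda$ and $x=e^{1/(\eta\lambda)}\le T^{\eta/2}$. Let $s_0=\sigma_0+iu$, with $\sigma_0=\frac12+\lambda'$ and $|u-t|\le2L$. Perron's formula gives the unconditional identity [15, Lemma 1]
$$-\frac{\zeta'}\zeta(s)=\sum_{n\le x}\frac{\Lambda(n)}{n^s}\frac{\log(x/n)}{\log x}+\frac1{\log x}\bigg(\Big(\frac{\zeta'}\zeta\Big)'(s)+\sum_\rho\frac{x^{\rho-s}}{(\rho-s)^2}-\frac{x^{1-s}}{(1-s)^2}+\sum_{n\ge1}\frac{x^{-2n-s}}{(2n+s)^2}\bigg).$$
The half-line $s_0+[0,\infty)$ contains no zero. Integrate along it, take real parts, and use
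$$-\Re\frac{\zeta'}\zeta(s_0)=\frac L2-\sum_\rho\frac{\sigma_0-\beta}{|s_0-\rho|^2}+O(1).$$
We obtain
$$\log|\zeta(s_0)|\le\Re\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{s_0}\log n}\frac{\log(x/n)}{\log x}+\frac{\eta\lambda L}2+\frac1{\log x}\sum_\rho\frac{\eta\lambda\,x^{\beta-\sigma_0}-(\sigma_0-\beta)}{|s_0-\rho|^2}+O(1).\tag{6}$$
A zero with $\beta\le\frac12+\lambda$ has $\sigma_0-\beta\ge\eta\lambda$, so its term is nonpositive. Every other zero has $|\gamma-t|>L^3$ and $x^{\beta-1/2}\le|\gamma-t|^{1/2}$. These zeros contribute $\ll\sum_{|\gamma-t|>L^3}|\gamma-t|^{-3/2}\ll1$. We may therefore delete the sum over $\rho$ in (6).

In the strip $|\sigma-\frac12|\le\lambda'$, the function $\zeta$ is holomorphic and of polynomial growth. Hence $\log|\zeta|$ is at most the Poisson integral of its boundary values. The functional equation gives
$$|\zeta(\tfrac12-\lambda'+iu)|\ll(2+|u|)^{\lambda'}|\zeta(\tfrac12+\lambda'+iu)|,$$
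and so
$$\log|\zeta(\tfrac12+it')|\le\int_{\mathbb R}\frac{\log|\zeta(\frac12+\lambda'+it'+i\lambda'v)|}{2\cosh(\pi v/2)}\,dv+\frac{\lambda'L}2+O(1).$$
Insert (6) for $|v|\le L$. By the exponential decay of the kernel, the range $|v|>L$ costs at most $O(1)$, as does completing the integral of the Dirichlet polynomial. The kernel has Fourier transform $\operatorname{sech}$, and the lemma follows. ∎

**The decomposition.** Let $M_0$ be a large constant, and put
$$M_j=(1+\eta)^jM_0,\qquad\lambda_j=M_j/L,\qquad x_j=T^{1/(\eta M_j)}\qquad(0\le j\le j_1),$$
where $j_1$ is the least index with $\lambda_{j_1}\ge1/A$. Put $x_{j_1+1}=1$.

Under RH every $t$ is $\lambda_0$-clear. Under Z′ the points that are not $\lambda_0$-clear have measure $\ll L^3T^{\kappa+\eta/2}$. By the Lindelöf hypothesis they contribute $O(|\mathcal I|)$, and we discard them.

For $j\le i\le j_1$, define
$$D_{i,j}(t)=k\,\Re\sum_{x_{i+1}<p\le x_i}\ \sum_{h=1}^2\frac{\omega(\lambda_j\log p^h)(1+p^{-\mathrm ihy})}{h\,p^{h/2+\mathrm iht}},\qquad S_j=\sum_{i\ge j}D_{i,j},$$
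where $\mathrm i=\sqrt{-1}$. Call the index $i$ *good* for $t$ if $t$ is $\lambda_i$-clear and $|D_{i,j}(t)|\le M_i^{3/4}$ for all $j\le i$. The index $j_1$ is always good, because $x_{j_1}\ll1$ and $M_{j_1}\gg L$.

Let $\mathcal T_j$ be the set of $t\in\mathcal I$ for which all $i\ge j$ are good. By Lemma 4,
$$|\zeta(\tfrac12+it)\zeta(\tfrac12+it+iy)|^k\ll e^{k(1+2\eta)M_j}e^{S_j(t)}\qquad(t\in\mathcal T_j).\tag{7}$$

**Mean values.** Let $\mathbb E$ denote expectation when the $p^{-it}$ are replaced by independent uniform variables on the unit circle. If $\mathcal F\ge0$ is a linear combination of the $(a/b)^{it}$ with integers $1\le a,b\le T^{1/4}$, then
$$\int_{\mathcal I}\mathcal F\,dt\ll|\mathcal I|\,\mathbb E\mathcal F.\tag{8}$$
Indeed, majorize $\mathbf 1_{\mathcal I}$ by a Fejér kernel whose Fourier transform is supported in $[-1/|\mathcal I|,1/|\mathcal I|]$. Only the terms $a=b$ survive.

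We have $\sum_{x_{i+1}<p\le x_i}1/p\ll1$. Hoeffding's inequality therefore gives, for a constant $C_1$,
$$1\le\mathbb Ee^{uD_{i,j}}\le e^{C_1u^2}\quad(u\in\mathbb R),\qquad\mathbb ED_{i,j}^{2n}\le(C_1n)^n.\tag{9}$$
Let $\theta\in\{1,1/\eta\}$. The factor of $\mathbb Ee^{\theta S_j}$ at $p$ is at most $1+\theta^2k^2|1+p^{-iy}|^2/(4p)+O(p^{-3/2})$. Hence $\mathbb Ee^{\theta S_j}\ll\mathcal V^{\theta^2}$, where
$$\mathcal V=\exp\Big(\frac{k^2}2\sum_{p\le T}\frac{1+\cos(y\log p)}p\Big)\asymp\big(L|\zeta(1+\tfrac1L+iy)|\big)^{k^2/2},\qquad1\le\mathcal V\ll L^{k^2}.$$

For even $m\ge2$, put $e_m(z)=\sum_{h<m}z^h/h!+2z^m/m!$. For real $z$, Taylor's theorem gives
$$0\le e_m(z)\le e^z+2^{1-m}\cosh2z,\qquad\text{and}\qquad e^z\le e_m(z)\ \text{ if }|z|\le m/2.$$
Take $m_i=2\lceil M_i^{4/5}\rceil$. If $M_0$ is large, then $\theta M_i^{3/4}\le m_i/2$ and $\prod_ix_i^{2m_i}\le T^{1/8}$. Thus
$$\mathcal F_{j,\theta}=\prod_{i\ge j}e_{m_i}(\theta D_{i,j})$$
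is nonnegative and majorizes $e^{\theta S_j}$ on $\mathcal T_j$. By independence and (9),
$$\mathbb E\mathcal F_{j,\theta}\le\mathbb Ee^{\theta S_j}\prod_i\big(1+O(2^{-m_i})\big)\ll\mathcal V^{\theta^2}.$$
So (8) yields
$$\int_{\mathcal T_j}e^{\theta S_j}dt\ll|\mathcal I|\,\mathcal V^{\theta^2}.\tag{10}$$

**Conclusion.** By (7) and (10), the set $\mathcal T_0$ contributes $O(|\mathcal I|\mathcal V)$. A point of $\mathcal T_j\setminus\mathcal T_{j-1}$ is of one of two kinds.

*(i) It is not $\lambda_{j-1}$-clear.* Apply Hölder's inequality, (5), and (10) with $\theta=1/\eta$. These points contribute
$$\ll|\mathcal I|\,e^{k(1+2\eta)M_j}\,\mathcal V^{1/\eta}\big(e^{-(A-\eta)M_{j-1}}L^{-B'}\big)^{1-\eta}.$$
For large $B'$, condition (4) shows that the sum over $j$ is $O(|\mathcal I|)$.

*(ii) It has $|D_{j-1,j'}|>M_{j-1}^{3/4}$ for some $j'<j$.* Put $n=\lfloor\eta M_{j-1}/32\rfloor$, so that $x_{j-1}^{4n}\le T^{1/8}$. Apply (8) to $(D_{j-1,j'}/M_{j-1}^{3/4})^{2n}\mathcal F_{j,1}$. By independence and (9), these points contribute
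$$\ll j\,|\mathcal I|\,\mathcal V\,e^{k(1+2\eta)M_j}\big(C_1M_{j-1}^{-1/2}\big)^n.$$
Since $n\gg M_j$, the sum over $j$ is $O(|\mathcal I|\mathcal V)$.

This proves Theorem 3. ∎

## 3. The conjectured main term

For a finite list $\alpha$, define $\tau_\alpha$ by $\sum_n\tau_\alpha(n)n^{-s}=\prod_i\zeta(s+\alpha_i)$. For lists $\alpha,\beta$ of length four, put
$$\mathcal B_p(\alpha,\beta)=\sum_{n\ge0}\frac{\tau_\alpha(p^n)\tau_\beta(p^n)}{p^n},\qquad\mathcal A=\prod_p\Big(\mathcal B_p\prod_{i,j}(1-p^{-1-\alpha_i-\beta_j})\Big),\qquad\mathcal B=\mathcal A\prod_{i,j}\zeta(1+\alpha_i+\beta_j).$$
When all real parts lie in $(-\frac15,\frac15)$, the factors of $\mathcal A$ are $1+O(p^{-6/5})$. So $\mathcal A$ is holomorphic and bounded there. Also $\mathcal A(0,0)=a_4$.

For $z\in\mathbb C^8$ in this region and a four-element set $S\subset\{1,\dots,8\}$, let
$$K_S(z;\ell)=\exp\Big(\frac\ell2\Big(\sum_{i\in S}z_i-\sum_{i\notin S}z_i\Big)\Big)\,\mathcal B(z_S,-z_{S^c}).$$
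Let $\mathcal R_j$ be the sum of the $K_S$ with $|S\cap\{5,6,7,8\}|=j$, and let $\mathcal R=\sum_{j=0}^4\mathcal R_j$.

Each $K_S$ has at most simple poles along the hyperplanes $z_i=z_{i'}$. A function symmetric in $z_i,z_{i'}$ cannot have such a pole. Hence $\mathcal R$ is holomorphic, and $\mathcal R_j$ can have poles only where $z_i=z_{i'}$ with $i\le4<i'$. The polynomial of [2] is $\mathcal P(\ell)=\mathcal R(0;\ell)$; its equivalent contour-integral form is given by [2, Lemma 2.5.1].

Write $\mathcal R_j(s;\ell)$ and $\mathcal R(s;\ell)$ for the values at $z(s)=(s,s,s,s,-s,-s,-s,-s)$. Since $K_{S^c}(-z;\ell)=K_S(z;\ell)$, we have $\mathcal R_{4-j}(s;\ell)=\mathcal R_j(-s;\ell)$. In particular, $\mathcal R$ is even in $s$.

For $\ell=L+O(1)$ we have
$$\mathcal R_j(s;\ell)\ll T^{(4-2j)\Re s}L^8(|s|^{-8}+|s|^{16})\qquad(|\Re s|\le\tfrac18,\ |s|\ge1/L),\tag{11}$$
$$\mathcal R(s;\ell)\ll L^{16}\qquad(|s|\le1/L).\tag{12}$$
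To prove (11), apply the maximum principle on the polydisc $z(s)+u$ with $|u_i|\le i/(100L)$ for $1\le i\le8$. On its distinguished boundary, the exponential in $K_S$ is $\ll T^{(4-2j)\Re s}$. Of the sixteen zeta factors, $2j(4-j)\le8$ are $O(L)$, and the others are $O(|s|^{-1}+|s|)$. This gives (11). Then (12) follows from the maximum principle in $s$.

## 4. The frequencies of the fourth power of Hardy's function

Let $1\le P\le T^{1/100}$. Let $v$ be smooth and supported in $[T/2,3T]$, with $0\le v\le1$ and $v^{(j)}\ll_j(P/T)^j$. Put $w=v^2$ and $\ell=\log(t/2\pi)$, and define
$$R_j(s)=\int w(t)\mathcal R_j(s;\ell)\,dt,\qquad R=\sum_jR_j.$$
Let $Z(t)=e^{i\vartheta(t)}\zeta(\frac12+it)$ be Hardy's real-valued function, and put
$$f=vZ^4,\qquad F(y)=\int f(t+y)f(t-y)\,dt,\qquad\hat f(\xi)=\int f(t)e^{-i\xi t}dt.$$
For $\phi\in C_c^\infty(\mathbb R)$, let $\tilde\phi(s)=\int\phi(\xi)e^{-s\xi}d\xi$. Define
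$$\mathcal M(\phi)=\frac1{2\pi}\int\phi(2\xi)|\hat f(\xi)|^2d\xi=\frac1{2\pi}\int F(y)\tilde\phi(iy)\,dy,\qquad\mathcal N(\phi)=\frac1{2\pi}\int R(iy)\tilde\phi(iy)\,dy.$$
Both functionals are invariant under $\phi(\xi)\mapsto\phi(-\xi)$. By Plancherel's formula, $\mathcal M$ is a positive measure of total mass $\int w(t)|\zeta(\frac12+it)|^8dt$.

A **bump at $\nu\in\mathbb Z$** is a smooth $\phi$ supported in $[\nu-1,\nu+1]$ with $\phi^{(j)}\ll_j1$. In any fixed vertical strip it satisfies
$$\tilde\phi(s)\ll_Ke^{-\nu\Re s}(1+|s|)^{-K}.\tag{13}$$

**Proposition 5.** *Assume D(Q). For a bump $\phi$ at $\nu\ge0$,*
$$\mathcal M(\phi)=\frac1{2\pi i}\int_{(1/8)}(R_0+R_1)(s)\,\tilde\phi(s)\,ds+O\big(TP^{J+2}Q(T^3)e^{-\delta\nu/4}+T^{1/2}\big).$$

*Proof.* **Step 1: reduction to a divisor sum.** Suppose that $|y|\le T^{1/100}$ and $t\asymp T$. Taylor's theorem and $\vartheta'(t)=\ell/2+O(t^{-2})$ give
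$$v(t+y)v(t-y)=w(t)+O(T^{-1.96}),\qquad\vartheta(t+y)-\vartheta(t-y)=y\ell+O(T^{-1.96}).$$
Weyl's bound $\zeta(\frac12+it)\ll t^{1/6+\varepsilon}$ then shows that
$$F(y)=\int w(t)e^{4iy\ell}\zeta(\tfrac12+iy+it)^4\zeta(\tfrac12+iy-it)^4dt+O(T^{1/2}).$$
Insert this in $\mathcal M(\phi)$. By (13), larger $|y|$ contribute negligibly for both expressions. Put $s=iy$ and move to $\Re s=1$. The residues at $s=\frac12\pm it$ are negligible, again by (13). Hence
$$\mathcal M(\phi)=\sum_{m,n}\frac{\tau(m)\tau(n)}{\sqrt{mn}}\int w(t)\Big(\frac nm\Big)^{it}\phi(4\ell-\log mn)\,dt+O(T^{1/2}).$$
The terms $m=n$ give exactly $\frac1{2\pi i}\int_{(1/8)}R_0\tilde\phi\,ds$.

Put $X=T^2e^{-\nu/2}$, so that only $\sqrt{mn}\asymp X$ contributes. Combine the terms $(n+r,n)$ and $(n,n+r)$ for $r\ge1$, and write $u=n+r/2$. The terms with $r/u>T^{-0.98}$ are negligible, by repeated integration by parts in $t$. For the other terms,
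$$t\log\frac{n+r}n=\frac{tr}u+O(T^{-1.94}),\qquad n(n+r)=u^2\big(1+O(T^{-1.96})\big).$$
There are $O(X^2T^{-0.98})$ such terms, and these approximations cost $O(T^{-0.94+\varepsilon}/X)$ each. Up to $O(T^{1/2})$, the off-diagonal part is therefore
$$\sum_{r,n\ge1}\tau(n)\tau(n+r)W(n+\tfrac r2,r),\qquad W(u,r)=\frac2u\int w(t)\cos\Big(\frac{tr}u\Big)\phi(4\ell-2\log u)\,dt.\tag{14}$$
Here $W$ is supported on $u\asymp X$. Integration by parts gives
$$(u\partial_u)^i(r\partial_r)^jW\ll_{i,j,K}\frac TXP^{i+j}\Big(1+\frac r{Y_0}\Big)^{-K},\qquad Y_0=\frac{PX}T.\tag{15}$$
This bound also justifies restoring the terms with $r/u>T^{-0.98}$ in (14).

**Step 2: the divisor hypothesis.** We compare (14) with
$$\Sigma=\sum_{r\ge1}\int_0^\infty m_r(u,u)W(u,r)\,du.$$
If $X\le T^{1/2}$, both are negligible by (15). Otherwise, split $W$ by a smooth partition of unity into pieces supported in boxes $[X',2X']\times[Y,2Y]$. Here $X'\asymp X$ and $Y\ge\frac12$ are powers of $\sqrt2$.

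Since $Y_0\le X^{3/5}T^{-0.19}$, the pieces with $Y>(X')^{3/5}$ are negligible in both sums. By D(Q) and (15), the remaining pieces give a total difference
$$\ll TP^JQ(T^3)\sum_Y\Big(1+\frac Y{Y_0}\Big)^{-3}\bigg(\Big(\frac Y{\sqrt X}\Big)^\delta+\frac{Y^2}X\bigg)\ll TP^{J+2}Q(T^3)e^{-\delta\nu/4},$$
because $Y_0/\sqrt X=Pe^{-\nu/4}$.

**Step 3: the main term.** It remains to prove the exact identity
$$\Sigma=\frac1{2\pi i}\int_{(1/8)}R_1(s)\tilde\phi(s)\,ds.\tag{16}$$
This is a form of the "one-swap" identity of Conrey and Keating [4]; see also Hamieh and Ng [6]. We give a direct proof.

Take lists $a,b$ of length four, with entries of modulus less than $\frac1{200}$. Define $G_a$ by (2), with $\tau_a$ in place of $\tau$ and $\prod_i(1-p^{-z-a_i})$ in place of $(1-p^{-z})^4$. The divisor bound gives $G_a(z,q)\ll q^{1/10}$ for $|z-1|\le\frac1{100}$.

In (3), replace the two functions $G$ by $G_a,G_b$, and the zeta factors by $\prod_i\zeta(z_1+a_i)\prod_j\zeta(z_2+b_j)$. Interpret the residues as contour integrals over $|z_1-1|=|z_2-1|=\frac1{100}$. This defines a continuous function $\Sigma(a,b)$ with $\Sigma(0,0)=\Sigma$.

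Suppose that the $a_i$ are distinct and that the $b_j$ are distinct. The poles $z_1=1-a_i$, $z_2=1-b_j$ contribute to the deformed $m_r(u,u)$ the term
$$u^{-a_i-b_j}\,\Pi\sum_qc_q(r)g_1(q)g_2(q),$$
where $g_1(q)=q^{a_i-1}G_a(1-a_i,q)$, $g_2(q)=q^{b_j-1}G_b(1-b_j,q)$, and
$$\Pi=\prod_{i'\ne i}\zeta(1+a_{i'}-a_i)\prod_{j'\ne j}\zeta(1+b_{j'}-b_j).$$
For $\Re c>1$,
$$\sum_{r\ge1}r^{-c}\sum_qc_q(r)g_1(q)g_2(q)=\zeta(c)\mathcal H(c),\qquad\mathcal H(c)=\sum_qg_1(q)g_2(q)\sum_{d\mid q}\mu(q/d)d^{1-c}.$$
The series $\mathcal H$ converges absolutely for $\Re c\ge0.23$.

Write $c=2s+a_i+b_j$. For $\Re c>0$,
$$\int_0^\infty r^{c-1}\int_0^\infty u^{-a_i-b_j}W(u,r)\,du\,dr=\Gamma(c)\cos\frac{\pi c}2\ \tilde\phi(s)\int w(t)t^{-c}e^{4s\ell}dt.$$
To see this, insert $e^{-\epsilon r}$, integrate in $r$, let $\epsilon\to0$, and substitute $\xi=4\ell-2\log u$.

Now use Mellin inversion, $dc=2\,ds$, and the functional equation $2\Gamma(c)\cos(\pi c/2)\zeta(c)=(2\pi)^c\zeta(1-c)$. No pole is crossed in moving to $\Re s=\frac18$. So the pair $(i,j)$ contributes to $\Sigma(a,b)$ the amount
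$$\frac1{2\pi i}\int_{(1/8)}\tilde\phi(s)\int w(t)e^{(4s-c)\ell}\,\Pi\,\zeta(1-c)\mathcal H(c)\,dt\,ds.\tag{17}$$

Put $\alpha=s+a$ and $\beta=s+b$, so that $c=\alpha_i+\beta_j$. Let $\alpha',\beta'$ be these lists with $\alpha_i,\beta_j$ removed. We claim that
$$\Pi\,\zeta(1-c)\mathcal H(c)=\mathcal B(\alpha'\cup\{-\beta_j\},\ \beta'\cup\{-\alpha_i\}).\tag{18}$$
Since $\tau_a(p^h)-p^{-a_i}\tau_a(p^{h-1})=\tau_{a\setminus\{a_i\}}(p^h)$, we have for $n\ge0$
$$g_1(p^n)=\prod_{i'\ne i}(1-p^{-1-a_{i'}+a_i})\sum_{h\ge n}\tau_{\alpha'}(p^h)p^{-h(1-\alpha_i)},$$
and similarly for $g_2$. The sum over $n$ in the Euler factor $\mathcal H_p$ now telescopes. With $\Pi_p$ the Euler factor of $\Pi$, we get
$$\Pi_p\mathcal H_p=\sum_{h,h'\ge0}\tau_{\alpha'}(p^h)\tau_{\beta'}(p^{h'})\,p^{-h(1-\alpha_i)-h'(1-\beta_j)+(1-c)\min(h,h')}.$$
On the other hand, at the arguments in (18),
$$\mathcal B_p=\sum_{h,h'\ge0}\tau_{\alpha'}(p^h)\tau_{\beta'}(p^{h'})\sum_{n\ge\max(h,h')}p^{\beta_j(n-h)+\alpha_i(n-h')-n}=\frac{\Pi_p\mathcal H_p}{1-p^{c-1}},$$
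because $\max(h,h')=h+h'-\min(h,h')$. Thus
$$\mathcal H(c)=\mathcal A\prod_{i'\ne i,\ j'\ne j}\zeta(1+\alpha_{i'}+\beta_{j'}),$$
both sides being absolutely convergent Euler products. The other seven zeta factors of $\mathcal B$ make up $\Pi\,\zeta(1-c)$. This proves (18).

By (17) and (18),
$$\Sigma(a,b)=\frac1{2\pi i}\int_{(1/8)}\tilde\phi(s)\int w(t)\,e^{-\ell(\sum a_i+\sum b_j)/2}\,\mathcal R_1\big((\alpha,-\beta);\ell\big)\,dt\,ds.$$
For $(a,b)$ near $0$, the function $\mathcal R_1$ is holomorphic. It is uniformly of polynomial growth in $s$, by the maximum principle as in (11). Letting $(a,b)\to0$ proves (16), and with it the proposition. ∎

**Proposition 6.** *Assume D(Q), and put $E_0=T(P^{J+2}Q(T^3)+L^8)$. Let $\Phi(\xi)=\Phi_0(\xi/D)$, where $D\ge1$ and $\Phi_0\in C_c^\infty(\mathbb R)$ is fixed and equals $1$ on $[-1,1]$. Then*
$$\int w(t)|\zeta(\tfrac12+it)|^8dt=\int w(t)\mathcal P(\ell)\,dt+\mathcal M(\Phi)-\mathcal N(\Phi)+O\big(E_0e^{-\delta D/4}+T^{3/5}\big).\tag{19}$$
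*The same formula holds with $\Phi=0$ and $D=0$.*

*Proof.* Let $\phi$ be a bump at $\nu\ge0$. Move the integral $\mathcal N(\phi)$ to $\Re s=\frac18$. By (11) and (13), the terms $R_2,R_3,R_4$ contribute $O(TL^8e^{-\nu/8})$. Proposition 5 and evenness now give, for a bump at any $\nu\in\mathbb Z$,
$$\mathcal M(\phi)-\mathcal N(\phi)\ll E_0e^{-\delta|\nu|/4}+T^{1/2}.\tag{20}$$

The same contour shift gives $\mathcal N(\phi)\ll T^2e^{-|\nu|/8}$. Cauchy's estimates for $Z$ give $f^{(K)}\ll_KT^4$, and so $\hat f(\xi)\ll_KT^5|\xi|^{-K}$. Hence bumps at $|\nu|>T^{1/10}$ contribute negligibly in total to both $\mathcal M$ and $\mathcal N$.

Choose an even bump $\psi$ at $0$ whose translates $\psi_\nu(\xi)=\psi(\xi-\nu)$ sum to $1$. Then $\tilde\psi(0)=1$, and $\tilde\psi(2\pi in)=0$ for integers $n\ne0$. Evaluate $\mathcal N(\psi_\nu)$ on $\Re s=\frac18$ for $\nu\ge0$ and on $\Re s=-\frac18$ for $\nu<0$. Summing the geometric series gives
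$$\sum_\nu\mathcal N(\psi_\nu)=\frac1{2\pi i}\Big(\int_{(1/8)}-\int_{(-1/8)}\Big)\frac{R(s)\tilde\psi(s)}{1-e^{-s}}\,ds=R(0)=\int w(t)\mathcal P(\ell)\,dt.$$
Also $\sum_\nu\mathcal M(\psi_\nu)=\int w|\zeta|^8dt$. Therefore
$$\int w|\zeta|^8dt-R(0)=(\mathcal M-\mathcal N)(\Phi)+\sum_\nu(\mathcal M-\mathcal N)\big((1-\Phi)\psi_\nu\big).$$
Each $(1-\Phi)\psi_\nu$ is a bump at $\nu$, uniformly in $D$, and it vanishes if $|\nu|\le D-1$. Summing (20) over $|\nu|\le T^{1/10}$ completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

Given $P$, choose weights $w_\pm=v_\pm^2$ as in §4 with $w_-\le\mathbf 1_{[T,T+H]}\le w_+$. We can arrange that both agree with the indicator function except within $T/P$ of the endpoints. Then
$$\int w_\pm(t)\mathcal P(\ell)\,dt=\int_T^{T+H}\mathcal P(\ell)\,dt+O(TL^{16}/P).\tag{21}$$

**Proof of Theorem 1.** Take $P=L^8T/H\le T^{1/100}$, so that the error in (21) is $O(HL^8)$. Take $D=C_2\Delta$, with the constant $C_2$ so large that the error in (19) is $O(H)$.

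Choose $\Phi_0$ equal to $1$ on $[-1,1]$, with
$$\int\xi^j\Phi_0(\xi)\,d\xi=0\qquad(0\le j\le7).$$
This can be arranged by adding to any cutoff a suitable function supported in $[2,3]$, since $1,\xi,\dots,\xi^7$ are linearly independent there. Then $\tilde\Phi_0(iy)\ll\min(|y|^8,|y|^{-20})$.

Apply Theorem 3 with $k=4$ to an interval of length $\asymp H$ containing the support of $v_\pm$. For $|y|\le L/2$ it gives
$$F(y)\ll HL^8(|y|^{-1}+|y|)^8.$$
For larger $|y|$ the same bound follows from $F(y)\le F(0)\ll HL^{16}$. Together with (11) and (12), this yields
$$|F(y)|+|R(iy)|\ll HL^8(|y|^{-8}+|y|^{16})\qquad(y\ne0).$$
Consequently
$$|\mathcal M(\Phi)|+|\mathcal N(\Phi)|\ll HL^8\int(|y|^{-8}+|y|^{16})\,D\,|\tilde\Phi_0(iDy)|\,dy\ll HL^8D^8.$$
The theorem follows from (19) and (21), applied to $w_+$ and $w_-$. ∎

**Proof of Theorem 2(a).** Take $H=T$ and $w=w_-$, with $P$ and $D$ as above. This time choose $\Phi_0\ge0$, with no moment conditions. Then $\mathcal M(\Phi)\ge0$.

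We have $\tilde\Phi(iy)\ll D(1+|y|)^{-20}$, so (11) and (12) give $\mathcal N(\Phi)\ll DTL^{15}$. By (19) and (21),
$$\int_T^{2T}|\zeta(\tfrac12+it)|^8dt\ge\int_T^{2T}\mathcal P(\ell)\,dt-O(TL^{15}\Delta).$$
Dyadic summation proves (a). ∎

**Proof of Theorem 2(b).** Take $H=T$ and $\Phi=0$, with $P$ large and fixed. Then $E_0=o(TL^{16})$. By (19) and (21),
$$\int_T^{2T}|\zeta(\tfrac12+it)|^8dt=\big(\mathfrak c+O(1/P)+o(1)\big)TL^{16}.$$
Let $T\to\infty$, then let $P\to\infty$, and sum dyadically. ∎

**Proof of Theorem 2(c).** Assume D(Q). Take $v(t)=v_0(t/T)$ for a fixed nonzero $v_0$, so that $P=1$. Let $\phi=\psi^{(7)}$, with $\psi$ as in the proof of Proposition 6.

This bump is odd, so $\mathcal M(\phi)=\mathcal N(\phi)=0$. Also $\tilde\phi(s)=s^7\tilde\psi(s)$, so $R_2\tilde\phi$ is odd. Proposition 5, together with (11) for $j=3,4$, gives
$$\frac12\operatorname*{Res}_{s=0}R_2(s)\tilde\phi(s)=\frac1{2\pi i}\int_{(1/8)}R_2(s)\tilde\phi(s)\,ds\ll TQ(T^3).\tag{22}$$

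For $|s|=\frac18$, we compute $\mathcal R_2(s;\ell)$ by averaging over the torus used to prove (11). On that torus, replace the eight zeta factors near their pole by their polar parts, and evaluate $\mathcal A$ and the other zeta factors at $u=0$. The error is $O(L^7)$. The sum over $S$ then splits into two factors of the form
$$\sum_{\substack{S_1\subset\{1,2,3,4\}\\|S_1|=2}}\frac{\exp\big(\frac\ell2(\sum_{i\in S_1}u_i-\sum_{j\notin S_1}u_j)\big)}{\prod_{i\in S_1,\,j\notin S_1}(u_i-u_j)}.$$
This function is entire in $u$. Its value at $u=0$ is $\ell^4/12$, as in the leading term of the fourth moment [2]. Thus
$$\mathcal R_2(s;\ell)=\frac{\ell^8}{144}\,\mathcal A\big((s,s,-s,-s),(s,s,-s,-s)\big)\,\zeta(1+2s)^4\zeta(1-2s)^4+O(L^7).$$
Integrating over $|s|=\frac18$ shows that the residue in (22) equals
$$\frac{a_4}{144\cdot2^8}\int w(t)\ell^8dt+O(TL^7)\gg TL^8.$$
Hence $Q(T^3)\gg L^8$. If AD held with an exponent below $\frac12$, the argument of §6 would give D(Q) with $Q$ bounded, a contradiction. ∎

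## 6. AD implies D(Q) with $Q(X)=X^{o(1)}$

Fix an integer $J>C+1$. Let $X$ be large and $1\le r\le2X^{3/5}$. By a fixed partition of unity, we may assume that $V(\cdot,r/Y)$ is supported in $[a,1.1a]$, for one of finitely many constants $a$. Take a smooth $\chi$ supported in $[0.8a,1.6a]$ and equal to $1$ on $[0.9a,1.2a]$.

Fourier inversion gives
$$V\Big(\frac{x+r/2}X,\frac rY\Big)=\int b(\xi)\,\chi\Big(\frac{x+r}X\Big)\chi\Big(\frac xX\Big)e^{i\xi x/X}\,d\xi,\qquad b(\xi)\ll\|V\|_{C^J}(1+|\xi|)^{-J}.$$
Apply AD to $f(x,y)=\chi(x/X)\chi(y/X)e^{i\xi y/X}$ with $P=2+|\xi|$, and integrate in $\xi$. The error is $O(\|V\|_{C^J}X^{1/2+\varepsilon})$.

By symmetry,
$$m_r(u+\tfrac r2,u-\tfrac r2)=m_r(u,u)+O(X^\varepsilon r^2/X^2)\qquad(u\asymp X).$$
So replacing the density by $m_r(u,u)$ costs only $O(\|V\|_{C^J}X^{1/5+\varepsilon})$. Summing over $r$ gives
$$E(X,Y;V)\ll_\varepsilon\|V\|_{C^J}\,YX^{1/2+\varepsilon}.$$

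Now put
$$Q(X)=1+\sup\frac{|E(X',Y;V)|}{\|V\|_{C^J}\,Y\sqrt{X'}},$$
where the supremum is over $2\le X'\le X$, $\frac12\le Y\le(X')^{3/5}$ and $V\ne0$. Then $Q$ is nondecreasing and $Q(X)=X^{o(1)}$. Since $Y\sqrt X=Xh\le X(h^{1/2}+h^2)$, Hypothesis D(Q) holds. ∎
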